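\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\tD}{{\mathsf D}}
\newcommand{\tH}{{\mathsf H}}
\newcommand{\tV}{{\mathsf V}}
\newcommand{\ii}{{\rm i}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Beta}{Beta}
\DeclareMathOperator{\Dir}{Dir}

\begin{document}

\title[Dirichlet walk on the triangular lattice]{Random walk in Dirichlet environment on the triangular lattice and Tracy--Widom fluctuations}
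\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the random walk with steps $(1,0)$, $(0,1)$ and $(1,1)$ in an i.i.d.\ Dirichlet environment, and show that it is exactly solvable for all values of its three parameters. In every atypical direction inside the quadrant, we compute the decay rate of the quenched probability of visiting a distant site, and we prove that the logarithm of this probability has cube-root GUE Tracy--Widom fluctuations. This establishes the Kardar--Parisi--Zhang prediction for a family of walks with more than two steps, at fixed disorder. The proof removes the diagonal edges by Yang--Baxter moves, and analyzes the resulting Fredholm determinant on contours of arbitrary size.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A directed random walk in a planar random environment looks, most of the time, like an ordinary random walk. The disorder shows in its rare events. The probability, in a frozen environment, of reaching a distant site away from the mean direction is a sum over paths of products of random weights, that is, the partition function of a directed polymer. The theory of Kardar, Parisi and Zhang (KPZ) \cite{KPZ} then predicts that its logarithm fluctuates like the cube root of the distance, and the expected limit law is the Tracy--Widom distribution $F_{\rm GUE}$ \cite{TW}.

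The first confirmation is due to Barraquand and Corwin \cite{BC}, who discovered that the walk with two steps and Beta distributed transition probabilities is exactly solvable. They proved the Tracy--Widom limit for the uniform environment in a range of directions, and expected it to hold for other environments. The Beta walk has been much studied since \cite{TLD,BRS}. Oviedo, Panizo and Ram\'irez \cite{OPR} extended the limit theorem to general Beta parameters, and to some environments whose disorder vanishes as the distance grows. Korotkikh \cite{Ko} introduced a solvable inhomogeneous version, conjectured its asymptotics, and proved them in a special case. For general environments there are results at weak disorder \cite{CG} and in directions tending to an axis \cite{GRSZ}.

With more than two steps, the role of the Beta law is played by the Dirichlet law. Dirichlet environments have a rich theory \cite{ST}, and their directed version in higher dimension was recently investigated in \cite{BHL}. To our knowledge however, for no planar walk with more than two steps in a fixed i.i.d.\ environment has the decay rate been computed, or the Tracy--Widom limit proved, in a fixed direction requiring all the steps.

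Here we solve both problems for the Dirichlet walk on the triangular lattice. Its steps are $(1,0)$, $(0,1)$ and $(1,1)$, with arbitrary Dirichlet parameters $\alpha,\beta,\gamma>0$. For $0<m/n<(\alpha+\gamma)/(\beta+\gamma)$, we find that the quenched probability of visiting $(m,n)$ decays like $e^{-\Lambda(m,n)}$, where
\begin{equation}\label{eq:intro}
\begin{split}
\Lambda(m,n)=\max_{\theta>0}\Big\{&n\big(\psi(\theta+\alpha+\beta+\gamma)-\psi(\theta+\beta)\big)\\
&-m\big(\psi(\theta+\beta+\gamma)-\psi(\theta)\big)\Big\}
\end{split}
\end{equation}
and $\psi=\Gamma'/\Gamma$. The correction to $\Lambda$ is of order $n^{1/3}$ and follows the Tracy--Widom law. The remaining atypical directions are obtained by symmetry.

Our proof has an algebraic part and an analytic part. In the first, we use the technique by which Di Francesco and Guitter \cite{DFG} reduced the twenty-vertex model to the six-vertex model: the diagonal edges are pushed out of the domain by Yang--Baxter moves, leaving a square lattice model with a known determinant. Our move is an identity in law between Beta variables. Identities of this kind also underlie the shuffling of the Gamma-disordered Aztec diamond of Duits and Van Peski \cite{DVP}.

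The square lattice model that we reach is an inhomogeneous Beta walk covered by the conjecture of \cite{Ko}, but not by the theorem proved there. The usual steepest descent needs a contour disjoint from its own translate by $1$, which restricts the accessible directions. In the second part we write the determinant in a form valid on contours of any size, and we exhibit one circle which works for all parameters.

The plan of the paper is the following.

In Section \ref{sec:model}, we define the model and its scaling constants, and state the main result (Theorem \ref{thm:main}).

Section \ref{sec:map} contains the local move and the mapping to the square lattice (Theorem \ref{thm:unravel}), from which we obtain a Fredholm determinant for the Laplace transform of an exit probability.

This determinant is extended to large contours in Section \ref{sec:large} (Theorem \ref{thm:cutoff}), where we also choose our circle and list the inequalities that hold on it (Proposition \ref{prop:circle}).

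The main result is proved in Section \ref{sec:proof}, first for the exit probability and then for the probability of visiting a site.

Section \ref{sec:conclusion} discusses some remaining questions, and Appendix \ref{app} contains the proof of Proposition \ref{prop:circle}.

\section{The Dirichlet walk on the triangular lattice}\label{sec:model}

\subsection{Definition of the model: environment and quenched probabilities}

We draw the triangular lattice as $\Z^2$ with the steps $e_1=(1,0)$, $e_2=(0,1)$ and $e_3=(1,1)$. Fix $\alpha,\beta,\gamma>0$ and set
$$s=\alpha+\beta+\gamma,\qquad \kappa_*=\frac{\alpha+\gamma}{\beta+\gamma}.$$
Each site carries an independent probability vector $(p_1,p_2,p_3)$ with the law $\Dir(\alpha,\beta,\gamma)$, whose density is proportional to $p_1^{\alpha-1}p_2^{\beta-1}p_3^{\gamma-1}$. We write $\mathbb P$ and $\E$ for the law of this environment and its expectation. Given the environment, the walk starts at the origin and leaves each site by the step $e_i$ with the probability $p_i$ attached to that site. Its law is denoted by $\mathsf P$. Its mean direction is $m/n=\kappa_*$.

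We are interested in the two random variables
\begin{align*}
G(m,n)&=\mathsf P\big(\text{the walk visits }(m,n)\big),\\
Z(m,n)&=\mathsf P\big(\text{the first site visited in row $n$ has abscissa}\leq m\big),
\end{align*}
for $m\geq0$ and $n\geq1$. Clearly $G(m,n)\leq Z(m,n)$.

\subsection{The scaling constants}

Let $m,n$ be real numbers with $0<m<\kappa_*n$, and let $\rho=m\,\mathbf 1_{[0,\beta+\gamma]}-n\,\mathbf 1_{[\beta,s]}$. This function changes sign once on $[0,s]$, from positive to negative, at a point $t_*\in\{\beta,\beta+\gamma\}$. We set
\begin{equation}\label{eq:Phi}
\Phi(z)=m\log\frac{\Gamma(z+\beta+\gamma)}{\Gamma(z)}-n\log\frac{\Gamma(z+s)}{\Gamma(z+\beta)}=\int_0^s\rho(t)\,\psi(z+t)\,dt .
\end{equation}

\begin{lemma}\label{lem:theta}
The function $\Phi''$ has a unique zero $\theta$ in $(0,\infty)$, and $\Phi'''(\theta)>0$.
\end{lemma}
\begin{proof}
We have $\Phi''(0^+)=-\infty$, while $z^2\Phi''(z)\to-\int\rho>0$ as $z\to\infty$, so that a zero exists. The function $|\psi''(x)|=2\sum_{k\geq0}(x+k)^{-3}$ is strictly log-convex, hence $\psi'''/|\psi''|$ is strictly decreasing. At a zero $\theta$, the function $\rho(t)|\psi''(\theta+t)|$ has integral $0$ and one change of sign, from positive to negative. Its integral against $(\psi'''/|\psi''|)(\theta+t)$, which is $\Phi'''(\theta)$, is therefore positive. As this holds at every zero, the zero is unique.
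\end{proof}

The number $\theta$ is a smooth function of $m/n$. We define
\begin{equation}\label{eq:constants}
\Lambda(m,n)=-\Phi'(\theta),\qquad \sigma(m,n)=\big(\Phi'''(\theta)/2\big)^{1/3}.
\end{equation}
By the lemma, this agrees with \eqref{eq:intro}. The functions $\Lambda$ and $\sigma^3$ are smooth and homogeneous of degree one, and
\begin{equation}\label{eq:dLambda}
\partial_m\Lambda=\psi(\theta)-\psi(\theta+\beta+\gamma)<0 .
\end{equation}

\subsection{The limit theorem}

Recall that $F_{\rm GUE}(r)=\det(1-K_{\rm Ai})_{L^2(r,\infty)}$, where $K_{\rm Ai}$ is the Airy kernel. Our main result is:

\begin{thm}\label{thm:main}
Let $\alpha,\beta,\gamma>0$, and let the integers $m,n$ tend to infinity with $m/n\to\kappa\in(0,\kappa_*)$. Then, for all $r\in\R$,
$$\mathbb P\left(\frac{\log G(m,n)+\Lambda(m,n)}{\sigma(m,n)}\leq r\right)\longrightarrow F_{\rm GUE}(r),$$
and the same holds with $Z(m,n)$ in place of $G(m,n)$. For $\kappa\in(\kappa_*,\infty)$, the statement on $G$ holds after exchanging $(m,\alpha)$ with $(n,\beta)$ in the definitions of $\Lambda$ and $\sigma$.
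\end{thm}

The last assertion follows from the first by reflection, so we assume $\kappa<\kappa_*$ from now on. In particular, $-\frac1n\log G(m,n)$ converges in probability to the Lyapunov exponent $\Lambda(\kappa,1)$.

\begin{example}
For the uniform environment $\alpha=\beta=\gamma=1$ and $m<n$,
$$\Lambda(m,n)=\max_{\theta>0}\Big\{\frac{n}{\theta+2}+\frac{n-m}{\theta+1}-\frac m\theta\Big\}.$$
For $\alpha=\beta=1-\gamma$, we have $\Phi'(z)=m/z-n/(z+\beta)$, whence
$$\Lambda(m,n)=\frac{(\sqrt n-\sqrt m)^2}{\beta},\qquad \sigma(m,n)=\frac{(\sqrt n-\sqrt m)^{4/3}}{\beta\,(mn)^{1/6}}.$$
\end{example}

\section{Mapping to a Beta walk on the square lattice}\label{sec:map}

\subsection{A Yang--Baxter move}

We shall use two classical properties of Dirichlet vectors \cite[Section 2.2]{ST}. First, adding two coordinates adds the corresponding parameters. Second, for $i\neq j$, the ratio $p_i/(p_i+p_j)$ is independent of $p_i+p_j$, and has the Beta law with the parameters of $p_i$ and $p_j$.

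Let us consider environments with independent sites of three possible types:
\begin{itemize}
\item type $\tD$: the three steps, with law $\Dir(\alpha,\beta,\gamma)$;
\item type $\tH$: the steps $e_1,e_2$ only, with $p_2\sim\Beta(\beta,\alpha+\gamma)$;
\item type $\tV$: the steps $e_1,e_2$ only, with $p_2\sim\Beta(\beta+\gamma,\alpha)$.
\end{itemize}
Types $\tH$ and $\tV$ arise from type $\tD$ by redirecting the diagonal step horizontally and vertically respectively. The following move carries a diagonal edge across a site.

\begin{lemma}\label{lem:move}
Let $w\neq(0,0)$ be a site such that $w-e_3$ is not of type $\tD$. Change the types of the three sites $(w-e_1,\,w,\,w-e_2)$ according to
$$(\tH,\tV,\tD)\ \longrightarrow\ (\tD,\tH,\tV).$$
The environments before and after this change can be coupled so that the trajectory of the walk, with the site $w$ deleted, has the same quenched law in both.
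\end{lemma}
\begin{proof}
In both environments, the vertical step from $w-e_1$ has a $\Beta(\beta,\alpha+\gamma)$ probability, and the horizontal step from $w-e_2$ has a $\Beta(\alpha,\beta+\gamma)$ probability. The site $w$ can only be reached after a non-vertical step from $w-e_1$ or a non-horizontal step from $w-e_2$. After either of these two events, the next site other than $w$ is $w+e_2$ or $w+e_1$. Let $P_1$ and $P_2$ be the respective conditional probabilities that it is $w+e_2$. By the second property above, the pair $(P_1,P_2)$ is independent of the two probabilities just mentioned, and it is independent of all other sites. It is thus enough to compare its two laws.

Before the change, $(P_1,P_2)=(B_1,B_1B_2)$, with independent variables $B_1\sim\Beta(\beta+\gamma,\alpha)$ coming from $w$ and $B_2\sim\Beta(\beta,\gamma)$ coming from $w-e_2$. After the change, $(P_1,P_2)=(B_3+(1-B_3)B_4,\,B_3)$, with independent variables $B_3\sim\Beta(\beta,\alpha+\gamma)$ coming from $w$ and $B_4\sim\Beta(\gamma,\alpha)$ coming from $w-e_1$. By the same properties, both pairs are distributed as $(p_2+p_3,\,p_2)$ with $(p_1,p_2,p_3)\sim\Dir(\alpha,\beta,\gamma)$.
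\end{proof}

\subsection{Removing the diagonal edges}

Repeated use of this move gives the following:

\begin{thm}\label{thm:unravel}
Consider the walk with steps $e_1,e_2$ in the environment where the site $(x,y)$ has type $\tV$ if $x+y<m$ and type $\tH$ otherwise. The quenched probability that at most $m$ of its first $m+n$ steps are horizontal has the same law as $Z(m,n)$.
\end{thm}
\begin{proof}
For any assignment of types, let $Z$ be the probability that the walk leaves the rectangle $[0,m]\times[0,n-1]$ at a site of $[0,m]\times\{n\}$. Its law is preserved by Lemma \ref{lem:move} for $w$ in the rectangle, and by three further operations:
\begin{itemize}
\item changing $\tD$ into $\tH$ in column $m$, where the horizontal and the diagonal steps both lead to failure;
\item changing $\tD$ into $\tV$ at $(x,n-1)$ with $x<m$, where the vertical and the diagonal steps both lead to success;
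\item changing any type in column $-1$, which is never visited.
\end{itemize}
For $0\leq k\leq\min(m,n)$, let $\mathcal S_k$ be the following assignment in the rectangle: type $\tV$ if $y<k$ and $x+y<m$, type $\tD$ if $y\geq k$ and $x<m-k$, and type $\tH$ otherwise. The first operation turns the original environment into $\mathcal S_0$.

To pass from $\mathcal S_k$ to $\mathcal S_{k+1}$, give column $-1$ the type $\tH$, and treat the columns $x=0,1,\dots,m-k-1$ in this order. In column $x$, change the top site into $\tV$, then apply Lemma \ref{lem:move} at $w=(x,y)$ for $y=n-1,n-2,\dots,k+1$. This leaves column $x$ with type $\tV$ at height $k$ and type $\tH$ above, and gives column $x-1$ the type $\tD$ above height $k$. Each move is allowed: when it is performed, $(x-1,y)$ has type $\tH$ and $(x-1,y-1)$ has type $\tH$ or $\tV$, by the treatment of the previous column. The outcome is $\mathcal S_{k+1}$.

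Finally $\mathcal S_{\min(m,n)}$ is the assignment of the theorem, and a walk with two steps leaves the rectangle through the top exactly when at most $m$ of its first $m+n$ steps are horizontal.
\end{proof}

\subsection{Laplace transform from the Beta solution}

We now quote two results. The first is the moment formula of Korotkikh \cite[Section 1.3]{Ko}, which extends that of \cite{BC}. We take his parameters to be $\tilde\sigma_i=0$, $\tilde\omega_d=-s$, $\tilde\rho_j=-a_j$, and $x=m$, $y=m+n$, $r=0$. Consider a walk of $m+n$ steps $e_1,e_2$ in an independent environment, where the probability of $e_2$ is $\Beta(a_j,s-a_j)$ when $j$ steps remain. The quenched probability $Y$ of making at most $m$ horizontal steps satisfies
\begin{equation}\label{eq:moments}
\E[Y^k]=\oint\!\cdots\!\oint\prod_{i<l}\frac{v_l-v_i}{v_l-v_i-1}\prod_{i=1}^kF(v_i)\frac{dv_i}{2\pi\ii},\qquad F(z)=\frac{\prod_{j=1}^{m+n}(z+a_j)}{z^{m+1}(z+s)^n}.
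\end{equation}
The contour of $v_l$ surrounds $0$ and the contours of $v_i+1$ for $i<l$, but not $-s$. By Theorem \ref{thm:unravel}, these are the moments of $Z(m,n)$ if we take
\begin{equation}\label{eq:f}
F(z)=\frac{f(z)}{z},\qquad f(z)=\Big(\frac{z+\beta+\gamma}{z}\Big)^m\Big(\frac{z+\beta}{z+s}\Big)^n .
\end{equation}

The second is the residue expansion of Borodin and Corwin \cite{BoC}, in the additive form used in \cite{BC,Ko}. It states that the integral \eqref{eq:moments}, divided by $k!$, is the coefficient of $(-u)^k$ in the Fredholm determinant of
$$K_u(v,v')=\sum_{j\geq1}(-u)^j\,\frac{F(v)F(v+1)\cdots F(v+j-1)}{v+j-v'}$$
on a small circle around $0$, with the measure $dv/2\pi\ii$. As $0\leq Z\leq1$, we may sum over $k$ and get
\begin{equation}\label{eq:small}
\E\big[e^{-uZ(m,n)}\big]=\det(1+K_u).
\end{equation}

\section{A Fredholm determinant on large contours}\label{sec:large}

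\subsection{Smooth cutoffs}

We need a contour passing through $\theta$, which may be arbitrarily large. Such a deformation of \eqref{eq:small} meets the poles at $v'=v+j$ and those of $F(v+i)$. To handle them, we replace the contour by a smooth function, in the manner of the $\db$ method for Riemann--Hilbert problems \cite{MM}.

Call \emph{cutoff} a smooth function $\chi:\C\to[0,1]$, equal to $1$ near $0$, with compact support in $\{\re z>-s\}$. We attach to it the complex measure $\mu(dv)=-\pi^{-1}\db\chi(v)\,d^2v$. If $\chi(v)=\chi_0(|v-c|)$, then for continuous $g$,
\begin{equation}\label{eq:radial}
\int g\,d\mu=-\int_0^\infty\chi_0'(t)\,dt\oint_{|v-c|=t}g(v)\frac{dv}{2\pi\ii},
\end{equation}
so that $\mu$ is an average of contour integrals. We also define the kernel
\begin{equation}\label{eq:Kchi}
K_u^\chi(v,v')=\sum_{j\geq1}\frac{(-u)^jF^\chi_j(v)}{v+j-v'},\qquad F_j^\chi(v)=F(v)\prod_{i=1}^{j-1}\big(1-\chi(v+i)\big)F(v+i),
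\end{equation}
which acts on $L^2(|\mu|)$ by integration against $\mu$. Since $F(z)=O(1/z)$, we have $|F_j^\chi|\leq C^j/j!$ on the support of $\mu$, for some $C=C(m,n,\chi)$.

The singularities of this kernel are integrable. For a kernel $K$, put
$$t_k(K)=\int K(v_1,v_2)K(v_2,v_3)\cdots K(v_k,v_1)\,\mu(dv_1)\cdots\mu(dv_k).$$
For $K=K_u^\chi$ these integrals converge absolutely. Indeed the $k$ denominators $v_i+j_i-v_{i+1}$ add up to at least $k$, so that one of them has modulus at least $1$, and the others may be integrated one after the other. Moreover, the kernels of $K^*K$ and $K^2$ have only logarithmic singularities and are square integrable. Hence $K$ belongs to the Schatten class $\mathfrak S_4$, and $t_k(K)$ is the trace of $K^k$ for $k\geq4$. We set
$$\Det(1+K)={\det}_4(1+K)\,\exp\big(t_1(K)-\tfrac12t_2(K)+\tfrac13t_3(K)\big).$$
Here ${\det}_4$ is the regularized determinant. It is analytic on $\mathfrak S_4$, Lipschitz on bounded subsets, and equal to $\exp\sum_{k\geq4}(-1)^{k-1}t_k/k$ near $0$ \cite[Chapter 9]{Si}. For a bounded kernel, $\Det(1+K)$ is the usual Fredholm series: upon replacing $K$ by $\lambda K$, both become entire functions of $\lambda$ with the same logarithm near $0$.

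\begin{thm}\label{thm:cutoff}
For every cutoff $\chi$ and every $u\in\C$,
$$\E\big[e^{-uZ(m,n)}\big]=\Det(1+K_u^\chi).$$
\end{thm}
\begin{proof}
If $\chi$ is radial about $0$ with small support, this is \eqref{eq:small}, by \eqref{eq:radial} and Cauchy's theorem. Both sides are entire in $u$. It is therefore enough to show that the formal power series
$$\mathcal L=\sum_{k\geq1}\frac{(-1)^{k-1}}k\,t_k(K_u^\chi)$$
in $u$ does not depend on $\chi$. Cutoffs form a convex set, so we let $\chi$ move along a segment, and denote the derivative by a dot.

Let $T$ be the shift $Tg(v)=g(v+1)$, and consider the formal series of difference operators
$$S=\sum_{j\geq1}(-u)^jF_j^\chi\,T^j,\qquad \cA=(\db\chi)S,\qquad X=\dot\chi\,S .$$
The coefficients of $\cA$ and $X$ are smooth and compactly supported. Since $F$ is holomorphic away from its poles, the Leibniz rule applied to \eqref{eq:Kchi} gives $\dot S=-S\dot\chi S$ and $\db S=-S(\db\chi)S$, where derivatives act on coefficients. Consequently
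\begin{equation}\label{eq:gauge}
\dot\cA=\db X+X\cA-\cA X .
\end{equation}

Let $\cP$ be the operator with kernel $1/(\pi(v-v'))$ with respect to $d^2v'$, so that $aT^j\cP$ has the kernel $a(v)/(\pi(v+j-v'))$. We write $\Tr$ for the cyclic integral of a product of such kernels, which converges absolutely as above. Then $t_k=(-1)^k\Tr(\cA\cP)^k$, and
$$\dot{\mathcal L}=-\sum_{k\geq1}\Tr\big(\dot\cA\cP(\cA\cP)^{k-1}\big).$$
For a smooth compactly supported function $a$, partial fractions and the Cauchy--Pompeiu formula give
$$\frac1{\pi^2}\int\frac{\db a(v)\,d^2v}{(z-v)(v+j-z')}=\frac{a(z)-a(z'-j)}{\pi(z+j-z')}.$$
This is the identity of kernels $\cP(\db X)\cP=X\cP-\cP X$. Setting $c_k=\Tr\big((X\cA-\cA X)\cP(\cA\cP)^{k-1}\big)$, we deduce
$$\Tr\big((\db X)\cP(\cA\cP)^{k-1}\big)=-c_{k-1}\qquad(k\geq2).$$
For $k=1$ the left hand side vanishes, because $\int\db a\,d^2v=0$, and we put $c_0=0$. By \eqref{eq:gauge}, $\dot{\mathcal L}=-\sum_{k\geq1}(c_k-c_{k-1})$. This sum telescopes to $0$, as $c_k=O(u^{k+1})$.
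\end{proof}

\subsection{Choice of the contour}

The asymptotics are governed by the function
\begin{equation}\label{eq:h}
h(z)=\Phi(z)-\Phi(\theta)+\Lambda\,(z-\theta),
\end{equation}
which satisfies
\begin{equation}\label{eq:hshift}
e^{h(z+1)-h(z)}=e^\Lambda f(z),\qquad h(z)\sim\frac{\sigma^3}3(z-\theta)^3\quad(z\to\theta).
\end{equation}
Our contour is the circle $\cC$ through $\theta$ on which $|z/(z+s)|$ is constant. Its center and radius are
$$c=\frac{\theta^2}{2\theta+s},\qquad R=\frac{\theta(\theta+s)}{2\theta+s}.$$
It meets the real axis at $c+R=\theta$ and at $c-R\in(-s/2,0)$. Let $\D$ be the open disc that it bounds.

If $\chi$ is close to the indicator function of $\D$, then only the term $j=1$ of \eqref{eq:Kchi} survives when $v+1\in\D$. No lower bound on $\re h(v)$ is then needed on that part of the circle, and the following inequalities will suffice. They are proved in Appendix \ref{app}.

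\begin{prop}\label{prop:circle}
Let $m,n$ be real, with $0<m<\kappa_*n$.
\begin{enumerate}
\item[(i)] $\re h(\theta+\ii y)<0$ for all real $y\neq0$.
\item[(ii)] If $v\in\cC\setminus\{\theta\}$ and $v+1\notin\D$, then $\re h(v)\in(0,+\infty]$.
\item[(iii)] Let $v\in\cC$ and let $j\geq1$ be an integer with $\re v+j\leq\theta$. If $j=1$, or if $v+1\notin\D$, then
$$e^{j\Lambda}\,|f(v)f(v+1)\cdots f(v+j-1)|<1 .$$
\end{enumerate}
\end{prop}

Note that a real point $v$ as in (ii) is $c-R$, and that it requires $2R\leq1$. It then lies in $(-1,0)$, and is not a pole of $\Gamma(z)$ or $\Gamma(z+s)$.

\section{Proof of the Tracy--Widom limit}\label{sec:proof}

\subsection{From the Fredholm determinant to the Airy kernel}

We first prove Theorem \ref{thm:main} for $Z(m,n)$. Fix $r\in\R$, and set $\delta=1/\sigma$ and $u=e^{\Lambda-\sigma r}$. Note that $\sigma$ is of order $n^{1/3}$. The functions $x\mapsto\exp(-e^{\sigma x})$ converge to $\mathbf 1_{x<0}$, uniformly away from $0$, and $F_{\rm GUE}$ is continuous. It is thus enough to show that
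\begin{equation}\label{eq:goal}
\E\big[e^{-uZ(m,n)}\big]\longrightarrow F_{\rm GUE}(r).
\end{equation}
Below, $C$ and $\epsilon$ denote positive constants independent of $n$, which may change from line to line, and $n$ is large.

We apply Theorem \ref{thm:cutoff} with $\chi(v)=\chi_1\big((R-|v-c|)/\delta\big)$, where $\chi_1$ is a fixed smooth nondecreasing function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. The points of the support of $\mu$ are written
$$v=c+(R-\delta t)e^{\ii\phi},\qquad t\in[1,2],\quad\phi\in[-\pi,\pi].$$
In these coordinates $|\mu|\leq C\,dt\,d\phi$, and the density of $\mu$ with respect to $d^2v$ is $O(\sigma)$. We write $K=K_u^\chi$ and introduce
$$\Psi(z)=\frac{e^{h(z)-\sigma r(z-\theta)}}{\Gamma(z)},\qquad\text{so that}\qquad uF(z)=\frac{\Psi(z+1)}{\Psi(z)}.$$

Let $J\geq1$ and $x_0>\theta$ be such that $\re v+J-1<x_0<\re v+J$. For $v'$ in the support of $\mu$, we have the Mellin--Barnes formula
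\begin{equation}\label{eq:MB}
\sum_{j\geq J}\frac{(-1)^j\Psi(v+j)}{v+j-v'}=\int_{x_0+\ii\R}\frac{\pi}{\sin\pi(v-w)}\,\frac{\Psi(w)}{w-v'}\,\frac{dw}{2\pi\ii}.
\end{equation}
It is obtained by moving the line to the right by integer steps. The remaining integral tends to $0$, since $|\Gamma(x+\ii y)|\geq\Gamma(x)(\cosh\pi y)^{-1/2}$ for $x\geq1/2$.

Since $\int\rho\leq-\epsilon n$, Stirling's formula gives, for $x$ in a fixed compact subset of $(0,\infty)$,
\begin{equation}\label{eq:stirling}
\re h(x+\ii y)\leq n\big(C-\epsilon\log(1+|y|)\big),\qquad|\Gamma(x+\ii y)|^{-1}\leq Ce^{2|y|}.
\end{equation}
We split $K=K_0+K_1$, where $K_0(v,v')=\mathbf 1_{|\phi|\leq\phi_0}K(v,v')$ for a small fixed $\phi_0>0$.

\begin{lemma}\label{lem:far}
For $v,v'$ in the support of $\mu$,
$$|K_1(v,v')|\leq e^{-\epsilon n}\Big(1+\sum_{1\leq j\leq C}\frac1{|v+j-v'|}\Big).$$
\end{lemma}
\begin{proof}
The quantities $\theta$, $\cC$, $\Lambda/n$, $|f|^{1/n}$ and $\re h/n$ depend continuously on $m/n$, and the factors involving $r$ are $e^{O(n^{1/3})}$. We may thus use Proposition \ref{prop:circle} for the limiting values $(m,n)=(\kappa,1)$, which we mark with an index $\infty$. By compactness, it suffices to prove the bound for $v$ near a given point $v_0\in\cC_\infty\setminus\{\theta_\infty\}$.

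If $v_0+1\in\D_\infty$, then $\chi(v+1)=1$. Only the term $j=1$ is present in \eqref{eq:Kchi}, and $|uF(v)|\leq e^{-\epsilon n}$ by (iii).

Otherwise, let $J$ be the least integer with $\re v_0+J>\theta_\infty$. The numerators of the terms $j<J$ are exponentially small by (iii). By (i), (ii) and \eqref{eq:stirling}, we may fix $x_0\in(\theta_\infty,\re v_0+J)$ so close to $\theta_\infty$ that
$$\sup_{y\in\R}\re h_\infty(x_0+\ii y)<\re h_\infty(v_0).$$
We have $\chi(v+i)=0$ for $i\geq J$. The sum of the terms $j\geq J$ is therefore \eqref{eq:MB} multiplied by $\Psi(v)^{-1}\prod_{i=1}^{J-1}(1-\chi(v+i))$, and it is exponentially small as well.
\end{proof}

\begin{lemma}\label{lem:near}
If $\phi_0$ is small enough, then for $v,v'$ with angles $\phi,\phi'$,
\begin{equation}\label{eq:K0}
|K_0(v,v')|\leq\frac{C\sigma\,e^{-\epsilon\sigma^2\phi^2}}{1+\sigma|\phi'|}.
\end{equation}
Moreover $\Det(1+K_0)\to F_{\rm GUE}(r)$.
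\end{lemma}
\begin{proof}
For $|\phi|\leq\phi_0$, all the points $v+i$ with $i\geq1$ lie outside $\D$. Hence $K_0(v,v')$ is $\Psi(v)^{-1}$ times the integral \eqref{eq:MB} with $J=1$ and $x_0=\theta+\delta$.

Put $\zeta=z-\theta$. Since $h'(z)=\sigma^3\zeta^2(1+O(\zeta))$, we have for small $|\zeta|$ and $|\phi|$
$$\re\big(e^{\ii\phi}h'(z)\big)\leq\sigma^3\big(2(\re\zeta)^2-\tfrac12(\im\zeta)^2\big).$$
We integrate this inequality horizontally from $\theta+\ii y$, where $\re h\leq0$ by (i), and radially from $\cC$, where $\re h\geq0$ by (ii). For a small $y_0>0$, we get
\begin{align*}
\re h(\theta+\delta+\ii y)&\leq C-\epsilon\sigma^2y^2&&(|y|\leq y_0),\\
\re h(v)&\geq\epsilon\sigma^2\phi^2-C&&(|\phi|\leq\phi_0).
\end{align*}
As $\sigma|\re v-\theta|\leq2+\sigma R\phi^2$, the same two bounds hold for $\log|\Psi|$. For $|y|\geq y_0$, (i) and \eqref{eq:stirling} give $|\Psi(\theta+\delta+\ii y)|\leq e^{-\epsilon n+2|y|}$.

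For $w=\theta+\delta+\ii y$ we have $2\delta\leq\re(w-v)\leq\frac12$ and $|w-v'|\geq2\delta$. Therefore
$$\Big|\frac\pi{\sin\pi(v-w)}\Big|\leq C\sigma e^{-\pi|y|},\qquad\frac1{|w-v'|}\leq\sigma\,\frac{2+\sigma|w-\theta|}{1+\sigma|v'-\theta|}.$$
Integrating over $y$ yields \eqref{eq:K0}.

Now write $v=\theta+\delta V$, $v'=\theta+\delta V'$ and $w=\theta+\delta W$. By dominated convergence, $\delta K_0(v,v')$ tends to
$$K_\infty(V,V')=\int_{1+\ii\R}\frac{e^{W^3/3-rW}}{e^{V^3/3-rV}}\,\frac{1}{(V-W)(W-V')}\,\frac{dW}{2\pi\ii}.$$
By \eqref{eq:radial}, $\mu/\delta$ becomes an average over $t\in[1,2]$ of the measures $dV/2\pi\ii$ on the lines $-t+\ii\R$. By \eqref{eq:K0} and Hadamard's inequality, we may pass to the limit in the Fredholm series. All the lines can then be moved to $-1+\ii\R$, by analyticity and Gaussian decay. Finally $K_\infty=-AB$, with the Hilbert--Schmidt kernels
$$A(V,x)=e^{-V^3/3+xV},\qquad B(x,V')=\int_{1+\ii\R}\frac{e^{W^3/3-xW}}{W-V'}\frac{dW}{2\pi\ii},\qquad x>r.$$
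The product $BA$ is the double integral representation of $K_{\rm Ai}$, so that $\det(1+K_\infty)=\det(1-BA)=F_{\rm GUE}(r)$.
\end{proof}

By \eqref{eq:K0}, the Hilbert--Schmidt norm of $K_0$ is bounded, hence so is its $\mathfrak S_4$ norm, and $t_1(K_0),t_2(K_0),t_3(K_0)$ are bounded too. By Lemma \ref{lem:far} and the convergence arguments of Section \ref{sec:large}, the $\mathfrak S_4$ norm of $K_1$ and the differences $t_k(K)-t_k(K_0)$ for $k\leq3$ are $O(n^Ce^{-\epsilon n})$. Since ${\det}_4$ is Lipschitz on bounded sets, $\Det(1+K)-\Det(1+K_0)\to0$. This proves \eqref{eq:goal}, and Theorem \ref{thm:main} for $Z(m,n)$.

\subsection{From the exit probability to the probability of a visit}

As $G\leq Z$, only a lower bound on $G$ is missing. We obtain it by a slow decorrelation argument, as in \cite{CFP}. We write $O_{\mathbb P}(a_n)$ for random variables which are tight after division by $a_n$.

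Let $Q(x,n)$ be the quenched probability that the first site visited in row $n$ is $(x,n)$, so that $Z(m,n)=\sum_{x\leq m}Q(x,n)$. Put $L=\lfloor n^{2/5}\rfloor$, and let $x^*=x^*(m,n)$ maximize $Q(x,n)$ over $m-L<x\leq m$. By \eqref{eq:dLambda}, $\Lambda(m-L,n)-\Lambda(m,n)\geq\epsilon L$, which is much larger than $n^{1/3}$. The result for $Z$ then shows that $Z(m-L,n)\leq\frac12Z(m,n)$ with probability tending to $1$. In that case
\begin{equation}\label{eq:xstar}
Q(x^*,n)\geq\frac{Z(m,n)}{2L}.
\end{equation}
From $(x^*,n)$ the walk may reach $(m,n)$ horizontally, so that
$$G(m,n)\geq Q(x^*,n)\prod_{x=m-L}^{m-1}p_1(x,n).$$
Since $\E|\log p_1|<\infty$, we get the rough estimate
\begin{equation}\label{eq:rough}
\log G(m,n)=-\Lambda(m,n)+O_{\mathbb P}(n^{2/5}),
\end{equation}
valid along every sequence with $m/n\to\kappa$.

To improve it, set $M=\lfloor\sqrt n\rfloor$, $n'=n-M$, $m'=\lfloor mn'/n\rfloor$ and $x'=x^*(m',n')$. By the Markov property,
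$$G(m,n)\geq Q(x',n')\,G',$$
where $G'$ is the probability of visiting $(m,n)$ from $(x',n')$. The variable $x'$ depends only on the rows below $n'$. Given $x'$, the variable $G'$ is therefore distributed as $G(m-x',M)$.

We have $0\leq m'-x'\leq n^{2/5}$, hence $(m-x')/M\to\kappa$ whatever the values of $x'$. As \eqref{eq:rough} holds along every such sequence, it holds uniformly in $x'$. Together with \eqref{eq:dLambda}, this gives
$$\log G'\geq-\Lambda(m-m',M)+O_{\mathbb P}(n^{1/5}).$$
By homogeneity and smoothness, $\Lambda(m',n')+\Lambda(m-m',M)=\Lambda(m,n)+O(1)$. Using \eqref{eq:xstar} at $(m',n')$, we arrive at
\begin{align*}
\log Z(m',n')+\Lambda(m',n')+O_{\mathbb P}(n^{1/5})&\leq\log G(m,n)+\Lambda(m,n)\\
&\leq\log Z(m,n)+\Lambda(m,n).
\end{align*}
Since $\sigma(m',n')/\sigma(m,n)\to1$, both bounds converge in law to $F_{\rm GUE}$ after division by $\sigma(m,n)$. The proof of Theorem \ref{thm:main} is complete.

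\section{Discussion/Conclusion}\label{sec:conclusion}

We have shown that the Dirichlet walk on the directed triangular lattice has an explicit Lyapunov exponent and Tracy--Widom fluctuations, for all its parameters and in all atypical directions inside the quadrant. Three questions are left open.

First, our result concerns the sites visited by the walk, regardless of the time of the visit. The large deviations of its position after a given number of steps would require an extra weight for each diagonal step, which the move of Lemma \ref{lem:move} does not preserve.

Second, the square lattice environment of Theorem \ref{thm:unravel} depends on the target through $m$. The theorem thus does not identify the two models as random fields, and the expected convergence of $\log G$ along a row to the Airy process needs a further argument.

Third, the move relies both on the Dirichlet law and on planarity. It does not apply to the walk on $\Z$ with steps $-1,0,1$ in a space-time Dirichlet environment, whose edges cross, and our argument says nothing about the KPZ prediction for general environments.

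\appendix

\section{A proof of Proposition \ref{prop:circle}}\label{app}

\subsection{A positivity lemma}

For a bounded continuous function $g$ on $[0,\infty)$, put
$$\langle g\rangle=\sum_{k\geq0}\int_0^s\frac{\rho(t)\,g(t+k)}{(\theta+t+k)^3}\,dt .$$
The equation $\Phi''(\theta)=0$ reads $\langle1\rangle=0$. With $\zeta=z-\theta$ and $x=\theta+t+k$, the series for $\psi$ gives
$$\psi(z+t)-\psi(\theta+t)-\zeta\psi'(\theta+t)=\sum_{k\geq0}\frac1{x^3}\Big(\frac{\zeta^3}{x+\zeta}-\zeta^2\Big).$$
Hence, by \eqref{eq:Phi},
\begin{equation}\label{eq:hrep}
h(z)=\Big\langle t\mapsto\frac{\zeta^3}{z+t}\Big\rangle,\qquad z\notin(-\infty,0].
\end{equation}
For real $k\geq0$ and $0<a\leq s$, let $M_g(k,a)$ be the mean of $g$ over $[k,k+a]$ with respect to the weight $(\theta+t)^{-3}dt$.

\begin{lemma}\label{lem:pos}
Suppose that $g$ is real and that
\begin{equation}\label{eq:hyp}
M_g(k,a)\geq M_g(k,s)\qquad\text{for all }k\geq0,\ 0<a<s.
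\end{equation}
Then $\langle g\rangle\geq0$. If the inequalities \eqref{eq:hyp} are strict, for instance if $g$ is strictly decreasing, then $\langle g\rangle>0$.
\end{lemma}
\begin{proof}
Write $\bar g(k)=M_g(k,s)$. Letting $a\to0$ in \eqref{eq:hyp} gives $g(k)\geq\bar g(k)$. The mean of $g$ over $[k+a,k+s]$ is at most $\bar g(k)$, and letting $a\to s$ gives $g(k+s)\leq\bar g(k)$. Differentiating $\bar g$, we conclude that it is nonincreasing.

Since $\rho=m\mathbf 1_{[0,\beta+\gamma]}+n\mathbf 1_{[0,\beta]}-n\mathbf 1_{[0,s]}$, the hypothesis implies
$$\langle g\rangle\geq\sum_{k\geq0}\bar g(k)\,b_k,\qquad b_k=\int_0^s\frac{\rho(t)\,dt}{(\theta+t+k)^3},$$
with strict inequality in the strict case. The ratio $(\theta+t_*+k)/(\theta+t+k)$ decreases with $k$ for $t<t_*$ and increases for $t>t_*$. Thus $(\theta+t_*+k)^3b_k$ is decreasing. As $\sum b_k=0$, the sequence $b_k$ changes sign once, from positive to negative, and therefore $\sum\bar g(k)b_k\geq0$.
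\end{proof}

For $\zeta=\ii y$ with $y\neq0$, the real part of $\zeta^3/(z+t)$ is $-y^4/((\theta+t)^2+y^2)$, which is strictly increasing in $t$. Part (i) of the proposition follows from \eqref{eq:hrep} and the lemma.

\subsection{The values on the circle}

By conjugation, we may restrict ourselves to $v=c+Re^{\ii\phi}$ with $0<\phi\leq\pi$. We use the variable $\tau=\tau(t)=(t+c)/R$, for which
$$\theta+t=R(1+\tau),\qquad v+t=R(\tau+e^{\ii\phi}),\qquad\tau(0)\tau(s)=1 .$$
For $\phi<\pi$, a direct computation gives
$$\re\frac{(v-\theta)^3}{v+t}=8R^2\sin^4\!\Big(\frac\phi2\Big)\big(1+P(\tau)\big),\qquad P(\tau)=\frac{\tau(1-\tau)}{\tau^2+2\tau\cos\phi+1}.$$
Thus $\re h(v)=8R^2\sin^4(\phi/2)\,\langle P\rangle$. The function $P$ is positive on $(0,1)$ and negative on $(1,\infty)$. Since $P(1/\tau)=-P(\tau)/\tau$,
\begin{equation}\label{eq:antisym}
\int_{\tau_1}^{1/\tau_1}\frac{P(\tau)}{(1+\tau)^3}\,d\tau=0\qquad(0<\tau_1<1).
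\end{equation}
The numerator of $P'$ is $1-2\tau-(1+2\cos\phi)\tau^2$. We now prove (ii), distinguishing two cases.

\medskip
\noindent\emph{Case $\cos\phi\geq-1/2$.} Here $P$ is strictly decreasing on $[1,\infty)$. An interval $[k,k+s]$ corresponds to an interval $[\tau_1,\tau_2]$ with $\tau_1\tau_2\geq1$. If $\tau_1\geq1$, then \eqref{eq:hyp} holds strictly by monotonicity. If $\tau_1<1$, the mean $\bar P$ of $P$ over $[\tau_1,\tau_2]$ is at most $0$, by \eqref{eq:antisym}. Then $P-\bar P$ changes sign exactly once on this interval, from positive to negative, and \eqref{eq:hyp} is strict again. By Lemma \ref{lem:pos}, $\re h(v)>0$.

\medskip
\noindent\emph{Case $\cos\phi<-1/2$.} Put $\nu=-2\cos\phi$ and $\ell=1/R$. The condition $v+1\notin\D$ reads $\nu\leq\ell$, so that $1<\nu\leq\min(2,\ell)$. Assume first that $\phi<\pi$. By \eqref{eq:antisym} with $\tau_1=\tau(0)$, the weighted integral of $P$ over $t\in[0,a]$ vanishes for $a=s$ and is positive for $0<a<s$. Hence the term $k=0$ of $\langle P\rangle$ is positive. The other terms add up to $\langle-q\rangle$, where
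$$q(t)=-P(\lambda)\Big(\frac{1+\lambda-\ell}{1+\lambda}\Big)^3>0,\qquad\lambda=\tau(t+1)=\tau(t)+\ell>\ell .$$
We claim that $q$ is strictly increasing. We have
$$\frac{d\log q}{d\lambda}=\frac1{\lambda(\lambda-1)}\cdot\frac{(2-\nu)\lambda^2-(\lambda-1)^2}{(2-\nu)\lambda+(\lambda-1)^2}+\frac{3\ell}{(1+\lambda-\ell)(1+\lambda)}.$$
The first term is at least $-1/(\lambda(\lambda-1))$. The sum is thus positive as soon as
\begin{equation}\label{eq:suff}
(1+\lambda-\ell)(1+\lambda)<3\ell\lambda(\lambda-1).
\end{equation}
There are three possibilities.
\begin{itemize}
\item If $\ell\geq3/2$, then $1+\lambda-\ell\leq2(\lambda-1)$ and $1+\lambda\leq\frac53\lambda$, which give \eqref{eq:suff}.
\item If $\lambda\geq2$, then $1+\lambda-\ell<\lambda$ and $1+\lambda\leq3(\lambda-1)$, which give \eqref{eq:suff} too.
\item If $\ell<3/2$ and $\lambda<2$, then $2-\nu>1/2$ and $\lambda-1<\lambda/2$, so that the first term is itself positive.
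\end{itemize}
This proves the claim, and Lemma \ref{lem:pos} yields
$$\re h(v)\geq8R^2\sin^4(\phi/2)\,\langle-q\rangle>0 .$$
The value $\phi=\pi$ occurs only if $\ell\geq2$. Then $\lambda>2$, the quantity $\langle-q\rangle$ is continuous and positive up to $\nu=2$, and the last inequality passes to the limit. This proves (ii).

\subsection{The shift by one}

Let $0<a<s$ and write $\tau_0=\tau(0)$, $\tau_a=\tau(a)$. On $\cC$, the ratio $|v/(v+s)|$ is constant, and
$$\Big|\frac{v+a}{v}\Big|^2=\frac{\tau_a^2+2\tau_a\cos\phi+1}{\tau_0^2+2\tau_0\cos\phi+1}.$$
The derivative of this expression with respect to $\cos\phi$ has the sign of $(\tau_a-\tau_0)(1-\tau_0\tau_a)>0$. By \eqref{eq:f}, $|f|$ is therefore an increasing function of $\re v$ on $\cC$.

Suppose that $v\in\cC$ and $\re v\leq\theta-1$. There is then a point $v_1\in\cC$ with $\re v_1=\theta-1$, and $v_1+1\notin\D$. By (i) and (ii), $\re h(v_1+1)\leq0<\re h(v_1)$. With \eqref{eq:hshift}, we obtain $e^\Lambda|f(v)|\leq e^\Lambda|f(v_1)|<1$. This is (iii) for $j=1$.

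\subsection{The larger shifts}

Let $j\geq2$, $v+1\notin\D$ and $\re v+j\leq\theta$. Then $v$ is not real, and we take $\im v>0$. As $\re(v+1)\geq c+\frac12$, the segment $[v+1,v+j]$ lies in
$$\Omega=\{z\notin\D:\ c\leq\re z\leq\theta,\ 0<\im z\leq R\}.$$
By \eqref{eq:hshift} and the case $j=1$, it suffices to show that $\re h'\leq0$ on $\Omega$.

By \eqref{eq:hrep}, $h'(z)=\langle g\rangle$ with $g(t)=2\zeta-x+x^3/(x+\zeta)^2$, where $x=\theta+t$. Put $x_1=\theta+k$, $x_2=x_1+a$ and $x_3=x_1+s$. Integration gives
$$M_g(k,a)=\frac{2\zeta^2}{x_1+\zeta}\Big(1+\frac{x_1^2}{(x_1+x_2)(x_2+\zeta)}\Big),$$
and therefore
$$M_g(k,a)-M_g(k,s)=\frac{2x_1^2(x_3-x_2)}{(x_1+x_2)(x_1+x_3)}\cdot\frac{\zeta^2(\zeta+x_1+x_2+x_3)}{(\zeta+x_1)(\zeta+x_2)(\zeta+x_3)}.$$
By Lemma \ref{lem:pos} applied to $-\re g$, we only need the argument of the last fraction to lie in $[\pi/2,3\pi/2]$.

Write $\zeta=-\xi+\ii y$, and set $\eta=\arctan(\xi/y)$ and $\eta_i=\arg(\zeta+x_i)$. On $\Omega$ we have $0\leq\eta\leq\pi/4$ and $0<\eta_i<\pi/2$. The argument in question is
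$$\pi+2\eta+\arg(\zeta+x_1+x_2+x_3)-\eta_1-\eta_2-\eta_3 .$$
Its third term lies between $0$ and $\eta_1$. The argument is thus at most $3\pi/2$, and it is at least $\pi/2$ provided that
\begin{equation}\label{eq:angles}
\eta_1+\eta_2+\eta_3-2\eta\leq\frac\pi2 .
\end{equation}
For fixed $y$, each $\eta_i=\operatorname{arccot}((x_i-\xi)/y)$ is convex in $\xi$, while $\eta$ is concave. It is then enough to check \eqref{eq:angles} at the two ends of each horizontal segment of $\Omega$.

At the left end, $z=c+Re^{\ii\phi}$ with $0<\phi\leq\pi/2$, and $2\eta=\phi$. Since $\tau(0)\tau(s)=1$, the product $z(z+s)$ is a positive multiple of $e^{\ii\phi}$. Hence $\eta_1+\eta_3\leq\arg z+\arg(z+s)=\phi$, and \eqref{eq:angles} follows from $\eta_2<\pi/2$.

At the right end, $\eta=0$, and the numbers $T_i=\tan\eta_i=y/x_i$ satisfy $T_2\leq T_1$ and
$$T_1+T_3\leq R\Big(\frac1\theta+\frac1{\theta+s}\Big)=1 .$$
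Thus $T_1T_2+T_1T_3+T_2T_3\leq(T_1+T_3)^2\leq1$, which means that $\eta_1+\eta_2+\eta_3\leq\pi/2$. This establishes \eqref{eq:angles}, and completes the proof of Proposition \ref{prop:circle}.

\begin{thebibliography}{GRSZ26}

\bibitem[BRS19]{BRS} M. Bal\'azs, F. Rassoul-Agha and T. Sepp\"al\"ainen, \emph{Large deviations and wandering exponent for random walk in a dynamic beta environment}, Ann. Probab. \textbf{47} (2019); arXiv:1801.08070.

\bibitem[BC17]{BC} G. Barraquand and I. Corwin, \emph{Random-walk in Beta-distributed random environment}, Probab. Theory Related Fields \textbf{167} (2017), 1057--1116; corrected version, arXiv:1503.04117.

\bibitem[BHL26]{BHL} G. Barraquand, A. K. Hartmann and P. Le Doussal, \emph{Random walks in Dirichlet random environment in dimension $d+1$}, arXiv:2607.20279.

\bibitem[BoC14]{BoC} A. Borodin and I. Corwin, \emph{Macdonald processes}, Probab. Theory Related Fields \textbf{158} (2014), 225--400.

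\bibitem[CFP12]{CFP} I. Corwin, P. L. Ferrari and S. P\'ech\'e, \emph{Universality of slow decorrelation in KPZ growth}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{48} (2012), 134--150.

\bibitem[CG17]{CG} I. Corwin and Y. Gu, \emph{Kardar--Parisi--Zhang equation and large deviations for random walks in weak random environments}, J. Stat. Phys. \textbf{166} (2017); arXiv:1606.07332.

\bibitem[DFG20]{DFG} P. Di Francesco and E. Guitter, \emph{Twenty-vertex model with domain wall boundaries and domino tilings}, Electron. J. Combin. \textbf{27} (2020); arXiv:1905.12387.

\bibitem[DVP25]{DVP} M. Duits and R. Van Peski, \emph{The Gamma-disordered Aztec diamond}, preprint (2025).

\bibitem[GRSZ26]{GRSZ} P. Groisman, A. F. Ram\'irez, S. Saglietti and S. Zaninovich, \emph{A universality property for large deviations of RWRE close to the axis}, arXiv:2601.19024.

\bibitem[KPZ86]{KPZ} M. Kardar, G. Parisi and Y.-C. Zhang, \emph{Dynamic scaling of growing interfaces}, Phys. Rev. Lett. \textbf{56} (1986), 889--892.

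\bibitem[Kor22]{Ko} S. Korotkikh, \emph{Hidden diagonal integrability of $q$-Hahn vertex model and Beta polymer model}, Probab. Theory Related Fields \textbf{184} (2022); arXiv:2105.05058.

\bibitem[MM06]{MM} K. T.-R. McLaughlin and P. D. Miller, \emph{The $\bar\partial$ steepest descent method and the asymptotic behavior of polynomials orthogonal on the unit circle with fixed and exponentially varying nonanalytic weights}, Int. Math. Res. Pap. (2006).

\bibitem[OPR21]{OPR} G. Oviedo, G. Panizo and A. F. Ram\'irez, \emph{Second order cubic corrections of large deviations for perturbed random walks}, arXiv:2108.02877.

\bibitem[ST17]{ST} C. Sabot and L. Tournier, \emph{Random walks in Dirichlet environment: an overview}, Ann. Fac. Sci. Toulouse Math. \textbf{26} (2017); arXiv:1601.08219.

\bibitem[Sim05]{Si} B. Simon, \emph{Trace ideals and their applications}, second ed., Amer. Math. Soc., 2005.

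\bibitem[TLD17]{TLD} T. Thiery and P. Le Doussal, \emph{Exact solution for a random walk in a time-dependent 1D random environment: the point-to-point Beta polymer}, J. Phys. A \textbf{50} (2017), 045001.

\bibitem[TW94]{TW} C. A. Tracy and H. Widom, \emph{Level-spacing distributions and the Airy kernel}, Comm. Math. Phys. \textbf{159} (1994), 151--174.

\end{thebibliography}

\end{document}
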